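# A Marchenko–Pastur Law for the Vibrational Spectrum of Amorphous Sphere Packings in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vibrational spectrum of an amorphous solid is the spectrum of the Hessian of its potential energy. Mean-field theories predict that it approaches a shifted Marchenko–Pastur law as the spatial dimension $d$ grows. Existing proofs concern spring models on abstract random graphs, with bond directions drawn independently of each other and of the graph. In a packing, the particle positions determine both the graph and the directions, and the preparation protocol correlates them.

We treat particles in Euclidean space. Start from a Poisson configuration, move the particles in any way by $o(1)$ diameters, and suppose that each ends with $\mathcal O(d)$ contacts. We prove that the spectrum is asymptotically given by a system of scalar equations on the contact network, simultaneously for all such rearrangements. If the contact statistics are homogeneous across particles, the solution is the predicted Marchenko–Pastur law, prestress included. We verify all the hypotheses for gradient descent with capped steps from a random initial state, after any fixed number of iterations. This covers harmonic spheres with arbitrarily weak noise.

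## 1 Introduction

Let $y_1,\dots,y_N$ be the centers of spheres of unit diameter in a periodic box in $\mathbb R^d$, with energy

$$U=\frac1{d^2}\sum_{i<j}v(h_{ij}),\qquad h_{ij}=d\,(\|y_i-y_j\|-1).$$

The basic example is that of harmonic spheres, $v(h)=\frac12h^2\mathbb 1_{h<0}$. Let $E$ be the set of interacting pairs and $n_{ij}$ the unit vector along $y_i-y_j$. The Hessian of $U$ is the $Nd\times Nd$ matrix

$$H=\sum_{ij\in E}\Delta_{ij}\otimes\Big[k_{ij}\,n_{ij}n_{ij}^{\mathsf T}+\frac{\tau_{ij}}d\big(I-n_{ij}n_{ij}^{\mathsf T}\big)\Big],\qquad \Delta_{ij}=(e_i-e_j)(e_i-e_j)^{\mathsf T},\tag{1.1}$$

with stiffnesses $k_{ij}=v''(h_{ij})$ and tensions $\tau_{ij}=v'(h_{ij})/\|y_i-y_j\|$. This paper studies its empirical spectral distribution (ESD) $\mu_H$ as $d\to\infty$, when each particle has $\mathcal O(d)$ contacts.

The question comes from the physics of glasses and jamming [15], where $\mu_H$ is the distribution of squared vibrational frequencies. Amorphous solids have an excess of soft modes, known as the boson peak. Its mean-field explanation is that $H$ behaves like a shifted Wishart matrix [6, 8, 16]. Simulations in dimensions up to nine support this picture [3, 20]. However, Shimada, Mizuno, Berthier and Ikeda [20] point out that the underlying theories describe perceptrons and spring networks, which need not resemble real packings even when $d=\infty$. Ikeda and Shimada [11] take the Wishart form as an ansatz for harmonic spheres and leave its derivation open.

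The Marchenko–Pastur (MP) law has been proved when $E$ is an Erdős–Rényi graph and the $n_{ij}$ are independent random vectors [7, 19]. Neither property holds in a packing. For $\alpha d$ contacts per particle, that model has about $\alpha Nd^2/2$ independent parameters, whereas the packing has only $Nd$. The particles have also moved in response to the very contacts that define $H$.

Our main result shows that these correlations do not affect the ESD, whatever protocol produced them, provided that the particles stay within $o(1)$ diameters of a Poisson configuration. Theorem 1 expresses $\mu_H$ through the weighted contact graph alone. Theorem 2 shows that, for homogeneous networks, $H$ has the same limiting ESD as

$$pI+\sum_{e\in E}k_e\,\zeta_e\zeta_e^{\mathsf T},\qquad \zeta_e\ \text{i.i.d. }\mathcal N\big(0,\tfrac{2}{Nd}I_{Nd}\big),\tag{1.2}$$

where $p$ is the mean prestress. Theorem 3 proves homogeneity for a gradient descent protocol, so that for this protocol the MP law is unconditional.

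Section 2 states the general results, and Section 3 reviews earlier work. Section 4 proves Theorem 1. Gradient descent is treated in Section 5, and Section 6 describes what remains open. Two auxiliary lemmas are proved in the appendices.

### 1.1 Notation

*The initial configuration*: The box is $(\mathbb R/L\mathbb Z)^d$, where $L=L_d\to\infty$ at any rate. We let $\mathcal X$ be a homogeneous Poisson process in the box, with on average $D_0$ points in a ball of radius one. We fix a positive sequence $\delta=\delta_d\to0$ and assume $1\le D_0\le e^{\delta d}$. This allows the jamming scale $D_0\asymp d$. We write $\mathbb E^0$ for the Palm expectation, that is, with an extra particle, labeled $0$, at the origin.

*Networks*: A network consists of $N$ distinct positions $y_i$, a simple graph $E$, and real edge weights $k_{ij},\tau_{ij}$. Its Hessian is defined by (1.1), whether or not the weights come from a potential. We write $j\sim i$ for neighbors, $\deg_i$ for the degree, and

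$$p_i=\frac1d\sum_{j\sim i}\tau_{ij}$$

for the local prestress.

*Matrices and spectra*: The operator, Frobenius and nuclear norms are $\|\cdot\|_{\mathsf{op}}$, $\|\cdot\|_{\mathsf F}$ and $\|\cdot\|_1$. For a symmetric $m\times m$ matrix $A$ and $\eta=\operatorname{Im}z>0$, put $s_A(z)=\frac1m\operatorname{tr}(A-z)^{-1}$. With $d_{\rm BL}$ the bounded Lipschitz distance, we use the standard bounds

$$d_{\rm BL}(\mu_A,\mu_B)\le\frac{\|A-B\|_1}m,\qquad |s_A-s_B|\le\min\Big\{\frac{\|A-B\|_1}{m\eta^2},\ \frac{2\operatorname{rank}(A-B)}{m\eta}\Big\}.\tag{1.3}$$

Constants $c,C>0$ may depend on fixed parameters, but never on $d$ or $N$.

## 2 A Protocol-Independent Spectral Law

### 2.1 General Contact Networks

Fix $K\ge1$. We consider all networks that meet the following conditions.

**Assumption 1.**

(a) The particles are labeled by distinct points $x_1,\dots,x_N$ of $\mathcal X$, with $N\ge e^{-\delta d}|\mathcal X|$.

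(b) $\frac1N\sum_i\min\{\|y_i-x_i\|,1\}\le\delta$, and $\|y_i-y_j\|\le1+\delta$ for all $ij\in E$.

(c) $\deg_i\le Kd$, $|k_{ij}|\le K$ and $|p_i|\le K$ for all vertices and edges.

(d) $\sum_{ij\in E}\tau_{ij}^2\le\delta Nd^2$.

The positions, the graph and the weights may depend on $\mathcal X$ in an arbitrary way. To the weighted graph we attach the equations

$$g_i=\Phi_i(g):=\Big(p_i-z+\frac1d\sum_{j\sim i}\frac{k_{ij}}{1+k_{ij}(g_i+g_j)}\Big)^{-1},\qquad 1\le i\le N.\tag{2.1}$$

**Lemma 1.** *Under (c), the system (2.1) has a unique solution in which every $g_i(z)$ is the Stieltjes transform of a probability measure. If $\eta\ge16K^2$, then every vector $\gamma$ with $\operatorname{Im}\gamma_i\ge0$ and $|\gamma_i|\le1/\eta$ satisfies*

$$\sum_i|\gamma_i-g_i|\le2\sum_i|\gamma_i-\Phi_i(\gamma)|.\tag{2.2}$$

The proof is in Appendix A. Let $\mu_{\rm cav}$ be the probability measure with Stieltjes transform $\frac1N\sum_ig_i$.

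**Theorem 1.** *There are numbers $\epsilon_d\to0$ and events $\Omega_d$, determined by $\mathcal X$ and of probability tending to one, such that on $\Omega_d$ every network satisfying Assumption 1 obeys*

$$d_{\rm BL}(\mu_H,\mu_{\rm cav})\le\epsilon_d.$$

**Remark 1.** Displacements in the dynamical mean-field theory of jamming are of order $d^{-1/2}$ [13], so (b) leaves ample room. For harmonic spheres with $D_0\asymp d$, the expected initial energy per particle is $\mathcal O(1/d)$. Along the gradient flow $\dot y=-\nabla U$, the Cauchy–Schwarz inequality gives $\sum_i\|y_i(t)-x_i\|^2\le t\,U(0)$. Thus (b) holds up to any time $t=o(d)$, while relaxation takes place on the scale $t\asymp1$.

**Remark 2.** Some hypothesis of disorder is necessary. The cubic lattice with unit springs has $2d$ contacts at every site. Its ESD approaches the arcsine law on $[0,4]$, whereas (2.1) gives an MP law on $[0,8]$.

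### 2.2 A Heuristic Explanation

We start with an exact simplification. Let

$$A=\sum_{ij\in E}k_{ij}\,\Delta_{ij}\otimes n_{ij}n_{ij}^{\mathsf T}+\operatorname{diag}(p_i)\otimes I.\tag{2.3}$$

Then

$$A-H=\sum_{ij\in E}\frac{\tau_{ij}}d\,\Delta_{ij}\otimes n_{ij}n_{ij}^{\mathsf T}+\sum_{ij\in E}\frac{\tau_{ij}}d\,(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})\otimes I.$$

The first sum has nuclear norm at most $\frac2d\sum|\tau_{ij}|$. The second has squared Frobenius norm $\frac2d\sum\tau_{ij}^2$. By Cauchy–Schwarz, whenever $|E|\le Nd^2$,

$$\frac{\|H-A\|_1}{Nd}\le4\Big(\frac1{Nd^2}\sum_{ij\in E}\tau_{ij}^2\Big)^{1/2}.\tag{2.4}$$

The rest of this subsection is informal. On a tree, the branch beyond the edge $ij$ acts on particle $i$ as a single spring along $n_{ij}$, with a complex stiffness $w_{ji}$. The diagonal block of the resolvent of $A$ is therefore

$$\Big(p_i-z+\sum_{j\sim i}w_{ji}\,n_{ij}n_{ij}^{\mathsf T}\Big)^{-1}.$$

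If the $n_{ij}$ were independent isotropic vectors, unrelated to the weights, the usual MP calculation would give (2.1).

In fact the protocol chooses both the contacts and the weights, but it has too few choices to matter. By (b), the contacts of a typical particle lie among the $e^{o(d)}$ points that started within distance $1+o(1)$ of it. There are $e^{o(d^2)}$ ways to select $\mathcal O(d)$ of these and to give them discretized weights. For each choice, the MP calculation fails with probability only $e^{-cd^2}$. It therefore holds for all choices at once.

### 2.3 Homogeneous Networks

For a finite, compactly supported measure $\nu$ and $p\in\mathbb R$, let $\mathrm{MP}(\nu,p)$ be the law whose Stieltjes transform solves

$$m=\Big(p-z+\int\frac{k}{1+2km}\,\nu(\mathrm dk)\Big)^{-1}.\tag{2.5}$$

By [14], this is the limiting ESD of (1.2) when $\frac2{Nd}\sum_e\delta_{k_e}\to\nu$.

**Theorem 2.** *Consider random networks with $|k_{ij}|\le K$ that satisfy (a) and (b) with probability tending to one. Let $\nu_d$ be deterministic measures on $[-K,K]$ of mass at most $K$, and let $p_d\in\mathbb R$. Suppose that, in probability,*

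$$\frac1{Nd}\sum_i\deg_i\mathbb 1_{\deg_i>Kd}\to0,\qquad \frac1{Nd^2}\sum_{ij\in E}\tau_{ij}^2\to0,\tag{2.6}$$

*and that, for every continuous $f$ with $f(0)=0$,*

$$\frac1N\sum_i\Big|\frac1d\sum_{j\sim i}f(k_{ij})-\int f\,\mathrm d\nu_d\Big|\to0,\qquad\frac1N\sum_i|p_i-p_d|\to0.\tag{2.7}$$

*Then $d_{\rm BL}(\mu_H,\mathrm{MP}(\nu_d,p_d))\to0$ in probability.*

*Proof.* Passing to a subsequence, we may assume $\nu_d\to\nu$. Let $H'$ be the Hessian obtained by setting all tensions to zero and deleting every edge at a vertex of degree above $Kd$. By (2.4), (2.6) and (2.7), $\|H-p_dI-H'\|_1=o(Nd)$ in probability. Theorem 1 applies to $H'$.

Fix $z$ with $\eta\ge16K^2$, and let $m$ solve (2.5) for $(\nu,0)$. Apply (2.7) to $f(k)=k/(1+2km)$. Since only $o(Nd)$ edges were deleted, the constant vector $\gamma_i=m$ satisfies $\sum_i|\gamma_i-\Phi_i(\gamma)|=o(N)$ for the new network. By (2.2), the Stieltjes transform of its measure $\mu_{\rm cav}$ tends to $m$ at every such $z$. This implies weak convergence in probability to $\mathrm{MP}(\nu,0)$, which is also the limit of $\mathrm{MP}(\nu_d,0)$. ∎

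**Remark 3.** For harmonic spheres $k_{ij}=1$. Homogeneity then means that $\deg_i/d\approx\alpha$ and $p_i\approx p$ on average. The limit is

$$\Big(1-\frac\alpha2\Big)_+\delta_p+\frac{\sqrt{[(\lambda_+-\lambda)(\lambda-\lambda_-)]_+}}{4\pi(\lambda-p)}\,\mathrm d\lambda,\qquad\lambda_\pm=p+(\sqrt\alpha\pm\sqrt2)^2.\tag{2.8}$$

This is the law postulated in [11, eqs. (18)–(22)], whose prestress parameter is $\bar e=-p/\alpha$. At the isostatic point $\alpha=2$, $p=0$, the frequencies $\omega=\sqrt\lambda$ have density $\sqrt{8-\omega^2}/(2\pi)$, which has a plateau at $\omega=0$.

If the configurations are local minima and $p<0$, then (2.8) must be supported on $[0,\infty)$. This forces $\alpha/2\ge(1-\sqrt{\bar e})^{-2}$. We recover the stability bound of Wyart, Silbert, Nagel and Witten [23] with the constants predicted in [11].

## 3 Related Work

*Spring models on random graphs*: Parisi [16] and Benetti, Parisi, Pietracaprina and Sicuro [1] used the cavity method to study independent bond directions on tree-like graphs. The recursion in Section 4.4 is a form of their cavity equation. Cicuta, Krausser, Milkus and Zaccone [4] conjectured the MP limit for the Erdős–Rényi version. It was proved by Pernici and Cicuta [19] with moments, and by Dembczak-Kołodziejczyk and Lytova [7] with Stieltjes transforms. See [5] for other block distributions and [18] for a model with prestress. These are the closest rigorous results that we know. All of them take the blocks to be independent of each other and of the graph.

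*Mean-field theories of jamming*: Franz, Parisi, Urbani and Zamponi [8] obtained a shifted MP law for the perceptron, and effective medium theory gives similar predictions [6]. Manacorda and Zamponi [13] derived the MP law for the final state of gradient descent in the unjammed phase. Their derivation starts from the dynamical mean-field equations and makes assumptions about their long-time behavior. We do not use these equations.

*Techniques*: Concentration of spectral statistics at speed $d^2$ is due to Guionnet and Zeitouni [9]. Using this speed to control a Hessian at all points of a landscape is an idea from spin glass theory; see Subag [21]. Here it is applied to the contacts of one particle at a time. Penrose [17] approximated high-dimensional Poisson graphs by branching processes. Systems like (2.1) are familiar as deterministic equivalents for matrices with a variance profile [10].

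## 4 Proof of the Main Result

### 4.1 Outline of the Proof

By (2.4) and (d), we may replace $H$ by $A$. Fix $\varepsilon>0$ and $z$ with $\eta\ge16K^2$. We will show that, with probability tending to one, every network satisfying Assumption 1 obeys

$$\Big|s_A(z)-\frac1N\sum_ig_i(z)\Big|\le C\varepsilon,\tag{4.1}$$

where $C$ depends only on $K$.

Section 4.2 carries out the union bound described in Section 2.2. Section 4.3 replaces a graph without short cycles by its universal cover. This step needs care, because adaptively chosen contacts can make $\|A\|_{\mathsf{op}}$ diverge with $d$. Section 4.4 derives (2.1) on the cover, and Section 4.5 combines these steps.

The geometric input is the following lemma, proved in Appendix B. Let $R\ge1$ with $R=1+o(1)$, and let $\Gamma_R$ be the graph joining points of $\mathcal X$ at distance at most $R$. Let $\mathcal T_R$ be the branching process, rooted at the origin, in which each vertex has a Poisson number of children with mean $D_0R^d$. The children are placed independently and uniformly in the ball of radius $R$ around their parent.

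**Lemma 2.** *Fix $\ell\in\mathbb N$. For large $d$, the Palm process can be coupled with $\mathcal T_R$ so that the following holds with probability at least $1-e^{-d/40}$. The subgraph of $\Gamma_R$ induced by the vertices within $\ell$ steps of the origin coincides, positions included, with the first $\ell$ generations of $\mathcal T_R$.*

### 4.2 Contact Directions: A Uniform Estimate

Let $\mathcal W=\{w\in\mathbb C:|w|\le2K,\ \operatorname{Im}w\le0\}$. Let $Q$ be a $d\times m$ matrix with unit columns $n_1,\dots,n_m$, where $m\le Kd$. For $w\in\mathcal W^m$ and $p\in[-K,K]$, put $W=\operatorname{diag}(w)$ and

$$G=(QWQ^{\mathsf T}+p-z)^{-1},\qquad\gamma=\frac1d\operatorname{tr}G,\qquad\Psi(Q,w,p)=\frac1d\sum_{e=1}^m\Big|n_e^{\mathsf T}Gn_e-\frac{\gamma}{1+w_e\gamma}\Big|.$$

Since $\operatorname{Im}w_e\le0$, we have $\|G\|_{\mathsf{op}}\le1/\eta$. Let $G^{(e)}$ be the same resolvent with column $e$ removed, and let $q_e=n_e^{\mathsf T}G^{(e)}n_e$. The Sherman–Morrison formula gives

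$$n_e^{\mathsf T}Gn_e=\frac{q_e}{1+w_eq_e}.\tag{4.2}$$

The inverse map $a\mapsto a/(1-w_ea)$ is $2$-Lipschitz on $|a|\le2/\eta$. Hence

$$\frac1d\sum_e|q_e-\gamma|\le2\Psi(Q,w,p).\tag{4.3}$$

Call a finite family of unit vectors *$\varepsilon$-generic* if $\Psi(Q,w,p)\le\varepsilon$ for every $Q$ formed from at most $Kd$ of its members, and for all $w$ and $p$ as above.

**Proposition 1.** *There is $c>0$, depending on $K$, $z$ and $\varepsilon$, such that for large $d$ a family of $M\le e^{cd}$ independent uniform unit vectors is $\varepsilon$-generic with probability at least $1-e^{-cd^2}$.*

*Proof.* We use two standard facts about a $d\times m$ matrix $Q$ with independent uniform unit columns. First, by [22, Theorem 4.6.1],

$$\mathbb P\big(\|Q\|_{\mathsf{op}}>C(1+\sqrt{m/d})\big)\le2e^{-d}.\tag{4.4}$$

Second, by concentration on products of spheres [12, Chapter 2], if $\mathbb P(Q\in\mathcal A)\ge\frac12$, then

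$$\mathbb P\big(\operatorname{dist}_{\mathsf F}(Q,\mathcal A)\ge r\big)\le2e^{-cdr^2}\qquad\text{for all }r>0.\tag{4.5}$$

Fix the selected columns, $w$ and $p$. The vector $n_e$ is independent of $G^{(e)}$. So, conditionally on $G^{(e)}$, the variable $q_e$ has mean $\frac1d\operatorname{tr}G^{(e)}$ and variance $\mathcal O(1/d)$. Also $|\operatorname{tr}G-\operatorname{tr}G^{(e)}|\le2$, because the difference has rank at most one. By (4.2), $\mathbb E\Psi=\mathcal O(d^{-1/2})$. Therefore, for a constant $\Lambda$ and large $d$, the set

$$\mathcal A=\{Q:\|Q\|_{\mathsf{op}}\le\Lambda,\ \Psi(Q,w,p)\le\varepsilon/4\}$$

has probability at least $\frac12$.

Let $Q'\in\mathcal A$, with resolvent $G'$. Let $Q$ be any matrix with unit columns, and put $F=Q-Q'$. Both $Q$ and $Q'$ have Frobenius norm $\sqrt m$, so

$$\|G-G'\|_1\le\|QWQ^{\mathsf T}-Q'WQ'^{\mathsf T}\|_1\le4K\sqrt m\,\|F\|_{\mathsf F}.$$

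It follows that

$$Q^{\mathsf T}GQ-Q'^{\mathsf T}G'Q'=F^{\mathsf T}GQ+Q'^{\mathsf T}GF+Q'^{\mathsf T}(G-G')Q'$$

has nuclear norm at most $(2+4K\Lambda^2)\sqrt m\,\|F\|_{\mathsf F}$. No bound on $\|Q\|_{\mathsf{op}}$ is needed here. The nuclear norm dominates the sum of the absolute values of the diagonal entries, and $|\gamma-\gamma'|\le\|G-G'\|_1/d$. We conclude that

$$|\Psi(Q,w,p)-\Psi(Q',w,p)|\le Cd^{-1/2}\|F\|_{\mathsf F}.$$

Taking $r$ to be a small multiple of $\varepsilon\sqrt d$ in (4.5) gives $\mathbb P(\Psi>\varepsilon/2)\le2e^{-c_1d^2}$ for some $c_1>0$.

Finally, $\Psi$ is $\mathcal O(d)$-Lipschitz in $(w,p)$ for the supremum norm. It thus suffices to have $\Psi\le\varepsilon/2$ on a net of $e^{\mathcal O(d\log d)}$ values of $(w,p)$. There are at most $(M+1)^{Kd}$ selections of columns. A union bound completes the proof if $c$ is small compared with $c_1/K$. ∎

### 4.3 Passing to the Universal Cover

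This subsection and the next are deterministic. Let $A$ have the form (2.3), with arbitrary unit vectors $n_{ij}=-n_{ji}$, and assume (c). Pulling back $k_{ij}$, $n_{ij}$ and $p_i$ defines a lift of $A$ to any covering graph. Let $\widetilde A$ be the lift to the universal cover, taken componentwise. It is a bounded self-adjoint operator on a forest.

The $d\times d$ diagonal block of $(\widetilde A-z)^{-1}$ is the same at all lifts of a vertex $i$. Denote it by $G_i$, and put $\gamma_i=\frac1d\operatorname{tr}G_i$.

**Lemma 3.** *There is $\ell=\ell(K,z,\varepsilon)$ such that, if every ball of radius $\ell$ in the graph induces a tree, then $|s_A(z)-\frac1N\sum_i\gamma_i|\le\varepsilon$.*

*Proof.* The matrix $M_i=\sum_{j\sim i}|k_{ij}|\,n_{ij}n_{ij}^{\mathsf T}$ has trace at most $K^2d$. Put $\Lambda=16K^2/\varepsilon$. Let $\Pi_i$ be the spectral projection of $M_i$ on $[0,\Lambda]$, and let $\Pi=\bigoplus_i\Pi_i$.

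Each $\Pi_i$ has corank at most $K^2d/\Lambda$, so $A-\Pi A\Pi$ has rank at most $2NK^2d/\Lambda$. By (1.3), $|s_A-s_{\Pi A\Pi}|\le\varepsilon/4$. For $f=(f_i)$ in the range of $\Pi$,

$$|\langle f,Af\rangle|\le2\sum_i\langle f_i,M_if_i\rangle+K\|f\|^2\le(2\Lambda+K)\|f\|^2.$$

Choose a polynomial within $\varepsilon/4$ of $(\lambda-z)^{-1}$ on $|\lambda|\le2\Lambda+K$, and let $\ell$ be its degree.

Now let $A'$ be the lift of $A$ to a finite cover with a constant number of sheets, and let $\Pi'$ be the lift of $\Pi$. The same two estimates hold for $A'$. A closed walk of length at most $\ell$ stays in a tree, so it lifts to a closed walk. Hence $\Pi A\Pi$ and $\Pi'A'\Pi'$ have the same normalized moments up to order $\ell$. This gives $|s_A-s_{A'}|\le\varepsilon$.

Every finite graph has such covers of arbitrarily large girth, since free groups are residually finite. All lifts of $A$ have norm at most $2K^2d+K$. Keep $A$ fixed and let the girth tend to infinity. Polynomial approximation then gives $s_{A'}\to\frac1N\sum_i\gamma_i$. ∎

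### 4.4 Schur Complement on the Cover

**Lemma 4.** *If $\{n_{ij}\}_{j\sim i}$ is $\varepsilon$-generic for every $i$, then $\frac1N\sum_i|\gamma_i-g_i|\le40K\varepsilon$.*

*Proof.* Consider an edge $ij$ of the cover, and remove its term from $\widetilde A$. Let $G_{i\to j}$ be the block at $i$ of the resulting resolvent, and put $q_{ij}=n_{ij}^{\mathsf T}G_{i\to j}n_{ij}$. This number depends only on the corresponding oriented edge of the base graph. It satisfies $\operatorname{Im}q_{ij}\ge0$ and $|q_{ij}|\le1/\eta$.

We take the Schur complement at $i$. The branches decouple. Writing $k=k_{ij}$ and $n=n_{ij}$, the branch through $j$ contributes

$$k\,nn^{\mathsf T}-k^2\big[n^{\mathsf T}(G_{j\to i}^{-1}+k\,nn^{\mathsf T})^{-1}n\big]\,nn^{\mathsf T}=w_{ji}\,nn^{\mathsf T},\qquad w_{ji}=\frac{k}{1+kq_{ji}}\in\mathcal W.$$

Thus

$$G_i=\Big(p_i-z+\sum_{j\sim i}w_{ji}\,n_{ij}n_{ij}^{\mathsf T}\Big)^{-1},$$

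and $G_{i\to j}$ is the same expression without the term $j$. The weights $w_{ji}$ may depend on the directions at $i$, but genericity holds for all weights. By (4.3),

$$\frac1d\sum_{j\sim i}|q_{ij}-\gamma_i|\le2\varepsilon\qquad\text{for every }i.\tag{4.6}$$

Take the normalized trace of $G_iG_i^{-1}=I$ and use (4.2):

$$1=(p_i-z)\gamma_i+\frac1d\sum_{j\sim i}\frac{k_{ij}\,q_{ij}}{1+k_{ij}(q_{ij}+q_{ji})}.$$

On $|a|,|b|\le1/\eta$, both partial derivatives of $ka/(1+k(a+b))$ are bounded by $5K$. Replacing $(q_{ij},q_{ji})$ by $(\gamma_i,\gamma_j)$ therefore gives

$$\Big|1-\frac{\gamma_i}{\Phi_i(\gamma)}\Big|\le\frac{5K}d\sum_{j\sim i}\big(|q_{ij}-\gamma_i|+|q_{ji}-\gamma_j|\big).$$

Since $|\Phi_i(\gamma)|\le1$, summing over $i$ and using (4.6) yields $\sum_i|\gamma_i-\Phi_i(\gamma)|\le20K\varepsilon N$. Now apply (2.2). ∎

### 4.5 Proof of Theorem 1

Set $R=1+\delta+2\sqrt\delta$, and take $\ell$ from Lemma 3. Call a point of $\mathcal X$ *good* if:

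- its ball of radius $\ell$ in $\Gamma_R$ induces a tree;
- no other point lies within distance $\frac12$;
- the directions to its neighbors in $\Gamma_R$ are $\varepsilon$-generic.

Under the Palm measure, the origin has a Poisson number of neighbors with mean $D_0R^d=e^{o(d)}$, in independent uniform directions. By Lemma 2, Markov's inequality and Proposition 1, it fails to be good with probability at most

$$e^{-d/40}+D_02^{-d}+D_0R^de^{-cd}+e^{-cd^2}\le e^{-c'd}.$$

The Mecke formula and Markov's inequality show that, with probability tending to one, at most $e^{-c'd/2}|\mathcal X|$ points are not good. This event depends only on $\mathcal X$. We work on it from now on, and all $o(\cdot)$ terms below are uniform over networks.

Take any network satisfying Assumption 1. Call $i$ *regular* if $x_i$ is good and $\|y_i-x_i\|\le\sqrt\delta$. By (a) and (b), all but $o(N)$ vertices are regular. We make two modifications.

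First, delete every edge with an endpoint that is not regular. By (c), this removes $o(Nd)$ edges, so it changes $A$ by $o(Nd)$ in nuclear norm. The old solution $g$ solves the new equations (2.1) up to a total error $o(N)$. By (2.2), the average $\frac1N\sum_ig_i$ changes by $o(1)$.

Second, on each remaining edge replace $n_{ij}$ by the unit vector along $x_i-x_j$. Such an edge has $\frac12\le\|x_i-x_j\|\le R$, so its direction changes by at most $8\sqrt\delta$. Again $A$ changes by $o(Nd)$ in nuclear norm, and (2.1) is unaffected.

The modified graph is a subgraph of $\Gamma_R$, and each of its vertices is either isolated or good. Lemmas 3 and 4 therefore apply. Together with (1.3), they prove (4.1).

A diagonal argument now gives events $\Omega_d$ of probability tending to one on which, for each $z_r=\mathrm i(16K^2+1/r)$ with $r\in\mathbb N$, the left side of (4.1) tends to zero uniformly.

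Consider any sequence of networks satisfying Assumption 1 on these events. The measures $\mu_A$ are tight, because $\|A\|_1\le(K+K^2)Nd$. Along any subsequence where $\mu_A\to\mu$, the Stieltjes transforms of $\mu_{\rm cav}$ converge to that of $\mu$ at all the points $z_r$. These points accumulate in the upper half-plane, so $\mu_{\rm cav}\to\mu$ as well. Hence $d_{\rm BL}(\mu_A,\mu_{\rm cav})\to0$ uniformly, and (2.4) completes the proof. ∎

## 5 The Gradient Descent Model

We now verify the hypotheses of Theorem 2 for a specific protocol. Let $D_0=\hat\varphi d$ with $\hat\varphi>0$ fixed, and use all points of $\mathcal X$. Write $y_i^s=x_i+u_i^s/d$, with $u_i^0=0$, and iterate

$$u_i^{s+1}=u_i^s+\mathsf P\Big(-\theta\sum_{j\ne i}v'(h_{ij}^s)\,n_{ij}^s\Big)+\sigma\xi_i^s.\tag{5.1}$$

Here $\theta>0$ is the step size and $\sigma\ge0$ is the noise level. The $\xi_i^s$ are independent and uniform on the sphere of radius $\sqrt d$. The map $\mathsf P$ is the projection onto the ball of radius $b\sqrt d$, for an arbitrary fixed $b>0$.

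Without the cap $\mathsf P$ and the noise, (5.1) reads $y^{s+1}=y^s-\theta\nabla U(y^s)$. This is the Euler scheme for the quench studied in [13], in the same scaling. Pairs of coincident particles, if any, are ignored.

**Assumption 2.** The potential $v$ is $C^1$ and vanishes on $[0,\infty)$. On $(-\infty,0)$ it has a bounded, uniformly continuous second derivative. Either $\sigma>0$ or $v''(0^-)=0$.

**Theorem 3.** *Under Assumption 2, fix $t\ge1$ and let $H^t$ be the Hessian after $t$ steps, with contacts $E=\{ij:h_{ij}^t<0\}$. Define*

$$\nu_d=\mathbb E^0\,\frac1d\sum_{j\sim0}\delta_{v''(h^t_{0j})},\qquad p_d=\mathbb E^0\,\frac1d\sum_{j\sim0}v'(h_{0j}^t).$$

*Then $d_{\rm BL}(\mu_{H^t},\mathrm{MP}(\nu_d,p_d))\to0$ in probability. In particular, for harmonic spheres with $\sigma>0$, at every density $\hat\varphi$, the ESD is asymptotically (2.8), where $\alpha d$ is the mean contact number and $p$ is the mean prestress.*

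The main step is the concentration of local observables. In this section, constants may depend on $t,\hat\varphi,\theta,\sigma,b$ and $v$.

**Proposition 2.** *For a function $f$ vanishing on $(1,\infty)$, put $O(f)=\frac1d\sum_{j\neq0}f(h_{0j}^t)$.*

(i) *$\mathbb E^0O(\mathbb 1_{h\le1})\le C$. If $\sigma>0$, then $\mathbb E^0O(\mathbb 1_{|h|\le\varepsilon})\le C\sqrt\varepsilon+o(1)$ for $0<\varepsilon<1$.*

(ii) *$\mathbb E^0O(h^2\mathbb 1_{h\le1})\le d^{o(1)}$.*

(iii) *If $f$ is Lipschitz, then $\mathbb E^0|O(f)-\mathbb E^0O(f)|\to0$.*

*Proof.* **Step 1: reduction to a tree.** We have $\|u_i^s\|\le t(b+\sigma)\sqrt d$ for $s\le t$. So, for a suitable $R=1+\mathcal O(d^{-1/2})$, only edges of $\Gamma_R$ can reach a gap $h\le1$ by time $t$. Thus $O(f)$ is determined by the ball of radius $t+1$ in $\Gamma_R$ and the noise on it.

Gaps are at least $-d$. Each observable in the statement is therefore at most $Cd$ times the degree of the root in $\Gamma_R$, a Poisson variable of mean $e^{\mathcal O(\sqrt d)}$. By Lemma 2 and Cauchy–Schwarz, we may replace this ball by $t+1$ generations of $\mathcal T_R$, at a cost $o(1)$ in $L^1$. On the tree, forces act only along tree edges.

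Write the initial vector of an edge $e=ij$ as $(1+h_e^0/d)\,n_e$. Given the tree and the initial gaps, the directions $n_e$ are independent and uniform. The initial gaps of the children of a vertex have intensity $\hat\varphi d(1+h/d)^{d-1}$, which is at most $\hat\varphi d\,e^h$ for $h\ge0$.

**Step 2: distant pairs rarely meet.** By convexity of the norm,

$$h_e^s\ge h_e^0+n_e^{\mathsf T}(u_i^s-u_j^s).$$

Up to and including the first time that $h_e^s\le1$, the displacements agree with those of the dynamics without the edge $e$. The latter are independent of $n_e$ and have norm $\mathcal O(\sqrt d)$. Conditionally on the tree and the initial gaps, we obtain

$$\mathbb P\Big(\min_{s\le t}h_e^s\le1\Big)\le Ce^{-c(h_e^0-1)_+^2}.\tag{5.2}$$

Integrating against the intensity proves the first claim in (i).

Suppose that $\sigma>0$, and condition on everything except $\xi_0^{t-1}$. The squared length at time $t$ of an edge at the root is $\|a\|^2+\sigma^2/d+2\sigma a^{\mathsf T}\xi_0^{t-1}/d$ for a fixed vector $a$. The event $|h_e^t|\le\varepsilon$ requires $\|a\|\ge\frac12$. It then confines a one-dimensional projection of $\xi_0^{t-1}$, which has bounded density, to an interval of length $C\varepsilon$. So it has probability at most $C\varepsilon$. Integrating the geometric mean of this bound and (5.2) proves the second claim.

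**Step 3: a product measure.** Put $h_*=(\log d)^{2/3}$. Let $\chi$ equal $1$ on $(-\infty,h_*]$, vanish on $[h_*+1,\infty)$, and be linear in between. Call an edge *live* if $h_e^0\le h_*+1$. A vertex has on average $\bar m=d^{1+o(1)}$ live children. Define a truncated model by multiplying both the force along $e$ and the term of $e$ in $O(f)$ by $\chi(h_e^0)$.

Consider the component of the root in the graph of live edges. The two models give the same $O(f)$ unless, in the untruncated dynamics, some edge with $h_e^0>h_*$ that touches this component reaches a gap $h\le1$. By (5.2), the expected number of such edges is at most

$$C\bar m^{\,t}d\int_{h_*}^\infty e^{h-c(h-1)^2}\,\mathrm dh,$$

which decays faster than any power of $d$. Only live edges and these exceptional edges contribute to $O(f)$. So the truncation costs $o(1)$ in $L^1$.

Next let $M=d^{t+20}$, and define $h_{\max}=\mathcal O(\log d)$ by $\hat\varphi d(1+h_{\max}/d)^d=M$. Give every vertex exactly $M$ children, with edge vectors uniform in the ball of radius $1+h_{\max}/d$. The number of live children is now binomial, within $\bar m/M$ of the Poisson law in total variation. Also condition every edge to have length at least $\frac12$, which excludes an exponentially unlikely event. The law of the live component changes by at most $d^{-10}$ in total variation. By Cauchy–Schwarz, this too costs $o(1)$ in $L^1$.

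The variables $h_e^0$, $n_e$ and $\xi_i^s$ are now independent, and there are polynomially many of them. Each $h_e^0$ has a log-concave density proportional to $(1+h/d)^{d-1}$ on $[-d/2,h_{\max}]$. Its variance is $\mathcal O(1)$, and hence so is its Poincaré constant [2]. The unit sphere has Poincaré constant $1/(d-1)$. Give tangent vectors the squared norm

$$\sum_e\big(|\dot h_e^0|^2+d\,\|\dot n_e\|^2\big)+\sum_{i,s}\|\dot\xi_i^s\|^2.$$

By tensorization, the product measure has a bounded Poincaré constant. Its standard $L^q$ form reads

$$\|F-\mathbb EF\|_{L^q}\le C_q\,\big\||\nabla F|\big\|_{L^q},\qquad q\ge2,\tag{5.3}$$

where $|\nabla F|$ is the local Lipschitz constant.

**Step 4: sensitivity of the dynamics.** Let $m_i$ be the number of live edges at $i$, and let $Q_i^s$ be the matrix of their directions at time $s$. Put

$$Y=1+\max_i\Big(\frac{m_i}d+\|Q_i^0\|_{\mathsf{op}}\Big),\qquad Z_s=1+\max_{e,\ r\le s}|h_e^r|.$$

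Write $F\prec1$ if $\|F\|_{L^q}\le d^{o(1)}$ for every fixed $q$. Binomial tail bounds and (4.4) give $Y\prec1$. Since $h_{\max}-h_e^0$ has an exponential tail, $Z_0\prec1$.

The vector of the edge $e=ij$ at time $s$ is $(1+h_e^0/d)n_e+(u_i^s-u_j^s)/d$. It has length at least $\frac13$, and its direction satisfies $\|n_e^s-n_e\|\le Cd^{-1/2}$. In particular, $\|Q_i^s\|_{\mathsf{op}}\le CY$.

Consider an infinitesimal variation of unit norm, denoted by a dot, and put $a_e=|\dot h_e^0|+\sqrt d\,\|\dot n_e\|$. Because $n_e^{\mathsf T}\dot n_e=0$, we have $d\,|(n_e^s)^{\mathsf T}\dot n_e|\le Ca_e$. Therefore

$$|\dot h_e^s|\le Ca_e+|(n_e^s)^{\mathsf T}(\dot u_i^s-\dot u_j^s)|,\qquad\|\dot n_e^s\|\le\frac{Ca_e}{\sqrt d}+\frac Cd\big(\|\dot u_i^s\|+\|\dot u_j^s\|\big).\tag{5.4}$$

Let $S_s^2=1+\sum_i\|\dot u_i^s\|^2$. Summing the squares of these bounds over live edges gives

$$\sum_{e\text{ live}}\big(|\dot h_e^s|^2+d\,\|\dot n_e^s\|^2\big)\le CY^2S_s^2.\tag{5.5}$$

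Up to sign, the force on $i$ is $Q_i^s$ applied to the vector $(\chi(h_e^0)v'(h_e^s))_e$. Since $v'$ is Lipschitz and $|v'(h_e^s)|\le CZ_s$, the variation of this force has squared norm at most

$$CY^2\sum_{e\ni i}\big(Z_s^2a_e^2+|\dot h_e^s|^2\big)+CZ_s^2\,m_i\sum_{e\ni i}\|\dot n_e^s\|^2,$$

where the sums run over live edges. The map $\mathsf P$ is $1$-Lipschitz. Summing over $i$ and using (5.5), we obtain

$$S_0=1,\qquad S_{s+1}\le CY^2Z_sS_s.\tag{5.6}$$

We show by induction that $Z_s\prec1$ for $s\le t$. Suppose $Z_{s-1}\prec1$. By (5.4) and (5.6), $|\nabla h_e^s|\prec1$ uniformly in $e$, so (5.3) gives $h_e^s-\mathbb Eh_e^s\prec1$.

To locate the mean, note that with probability $1-o(1)$ the edge $e$ is not live. In that case $u^s$ does not depend on $n_e$, and

$$h_e^s=h_e^0+n_e^{\mathsf T}(u_i^s-u_j^s)+\mathcal O(1).$$

Hence $h_e^s=\mathcal O(\log d)$ with probability at least $\frac12$, which forces $|\mathbb Eh_e^s|\le d^{o(1)}$. Taking a maximum over polynomially many edges gives $Z_s\prec1$.

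The observable in (ii) is at most $YZ_t^2$, which proves (ii). For Lipschitz $f$, Cauchy–Schwarz and (5.5) give

$$|\dot O(f)|\le\frac{C\sqrt{m_0}}d\,(Z_t+YS_t).$$

By (5.6), $\sqrt d\,|\nabla O(f)|\prec1$. Now (iii) follows from (5.3). ∎

*Proof of Theorem 3.* Conditions (a) and (b) hold with $\delta=Cd^{-1/2}$. A pair at distance below $\frac12$ at time $t$ started at distance below $\frac23$. The expected number of such pairs per particle is exponentially small, and each contributes a term of rank at most $d$ to $H^t$. Discarding them changes the distribution function of the ESD by $o(1)$ uniformly, and does not affect the estimates of Proposition 2. By the Mecke formula, the Palm estimates in that proposition control averages over particles.

Choose a Lipschitz $f$ with $\mathbb 1_{h\le0}\le f\le\mathbb 1_{h\le1}$. Then $\deg_0/d\le O(f)$. By (i) and (iii), the first condition in (2.6) holds for a large constant $K$, and $\nu_d$ has mass at most $K$. We also take $K\ge\sup|v''|$.

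On the remaining edges,

$$|\tau_{ij}|\le C|h_{ij}^t|,\qquad|\tau_{ij}-v'(h_{ij}^t)|\le C(h_{ij}^t)^2/d.$$

So (ii) gives the second condition in (2.6). Together with (iii) for $f=v'$, it also gives the second condition in (2.7).

Finally, let $f$ be continuous with $f(0)=0$, and put $F(h)=f(v''(h))\mathbb 1_{h<0}$. This function is bounded, and uniformly continuous on $(-\infty,0)$. For each small $\varepsilon>0$, there is a Lipschitz $F_\varepsilon$ vanishing on $(1,\infty)$ with

$$|F-F_\varepsilon|\le\varepsilon\mathbb 1_{h\le1}+C\mathbb 1_{|h|\le\varepsilon}.$$

The last term can be omitted when $v''(0^-)=0$. In either case of Assumption 2, (i) and (iii) imply $\mathbb E^0|O(F)-\mathbb E^0O(F)|\to0$. This is the first condition in (2.7), and Theorem 2 applies. ∎

## 6 Summary and Discussions

In high dimensions, the vibrational spectrum of any packing close to a Poisson configuration is determined by its weighted contact graph. The dependence between contacts and bond directions drops out, and homogeneous networks follow the shifted MP law of mean-field theory. For such packings, the Wishart ansatz is thereby reduced to a statement about scalar contact statistics. We proved that statement for capped gradient descent.

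We have not verified the hypotheses for the inherent structures reached by letting $t\to\infty$ at fixed $d$. For those states Theorem 2 is conditional on small displacements, $\mathcal O(d)$ contacts and homogeneity. For continuous gradient flow up to times $o(d)$, Remark 1 establishes only the first of these.

Our results also concern the global spectrum only. They do not see a vanishing fraction of modes, such as phonons or quasilocalized excitations. Nor do they decide whether the stability bound in Remark 3 is saturated, as the hypothesis of marginal stability asserts.

## Appendix A: Proof of Lemma 1

Let $\eta\ge16K^2$, and let $\mathcal D$ be the set of vectors with $\operatorname{Im}\gamma_i\ge0$ and $|\gamma_i|\le1/\eta$. On $\mathcal D$ we have $|k_{ij}(\gamma_i+\gamma_j)|\le\frac12$, and each summand in (2.1) has nonpositive imaginary part. So $\Phi$ maps $\mathcal D$ into itself, and

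$$|\Phi_i(\gamma)-\Phi_i(\gamma')|\le\frac{4K^2}{\eta^2d}\sum_{j\sim i}\big(|\gamma_i-\gamma_i'|+|\gamma_j-\gamma_j'|\big).$$

Since degrees are at most $Kd$, the map $\Phi$ is an $\ell^1$ contraction with constant $8K^3/\eta^2\le\frac12$. This gives a unique fixed point in $\mathcal D$, and the bound (2.2).

For general $z$, iterate $\Phi$ starting from $g_i=-1/z$. By induction, each iterate is an analytic self-map of the upper half-plane with $\mathrm i\eta\,g_i(\mathrm i\eta)\to-1$ as $\eta\to\infty$. It is therefore the Stieltjes transform of a probability measure.

The iterates converge for $\eta\ge16K^2$, hence everywhere by Vitali's theorem. The limit satisfies $|1/g_i+z|\le K+2K^2$ for $\eta\ge16K^2$, so it is again the Stieltjes transform of a probability measure. Both the equation and the uniqueness extend to all $z$ by analyticity. ∎

## Appendix B: Proof of Lemma 2

Since $L\to\infty$, the region involved embeds isometrically in the box. Reveal $\mathcal T_R$ in breadth-first order. Discard a child, with its descendants, if it falls in the ball of radius $R$ around a retained vertex treated before its parent. A Poisson process is independent on disjoint sets, so the retained points have the law of the breadth-first exploration of $\Gamma_R$.

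Suppose that no two vertices at tree distance at least two lie within Euclidean distance $R$. Then nothing is discarded, and the induced graph is the tree itself. It remains to bound the probability that such a pair exists.

Given the shape of the tree, the difference of two such vertices is $V_1+V_2+a$. Here $V_1$ and $V_2$ are uniform in the ball of radius $R$, and $V_1,V_2,a$ are independent. We have $\mathbb P(\|V_1+a\|<R/2)\le2^{-d}$. Two balls of radius $R$ whose centers are at least $R/2$ apart intersect inside a ball of radius $R\sqrt{15/16}$. Therefore

$$\mathbb P(\|V_1+V_2+a\|\le R)\le2^{-d}+(15/16)^{d/2}.$$

The expected number of pairs is at most $C(D_0R^d)^{2\ell}=e^{o(d)}$. Since $\frac12\log\frac{16}{15}>\frac1{40}$, a union bound completes the proof. ∎
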